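\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\kap}{\kappa}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\To}{\Rightarrow}
\newcommand{\iy}{\infty}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rank}{{\rm rank}}
\newcommand{\ser}{{\rm ser}}

\begin{document}

\title[A coupling proof for load balancing]{A coupling proof of the
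hydrodynamic limit and invariance principle for load balancing in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K25, 60K35, 60F17, 35K20}
\keywords{Power of choice, heavy traffic, hydrodynamic limit,
McKean-Vlasov limit, rank-based interaction, synchronous coupling.}

\begin{abstract}
We study $n$ critically loaded queues with general service times, balanced by a
thin stream of jobs that join the shortest of $\ell$ sampled queues. Atar and
Wolansky proved that the empirical measure of the rescaled queue lengths
converges to the solution of a nonlocal parabolic equation, and that individual
queues converge to the associated reflected diffusion. We give a short proof of
both results, including well-posedness of the equation. It rests on the fact
that the rank dynamics are nonexpansive in the maximum norm. Each queue can
therefore be compared, path by path, with the solution of the limit equation
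driven by the queue's own noise. The service times enter only through the
functional central limit theorem for one renewal process, and no moment
assumptions on the initial condition are needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a critically loaded system of $n$ parallel queues,
balanced by a thin stream of jobs. Every queue has a Poisson stream of its own,
with rate about $\la n+\hat\la n^{1/2}$, and a server with rate about
$\la n+\hat\mu n^{1/2}$. The service times have a general law with finite
variance. One more Poisson stream, with rate about $bn^{3/2}$, is routed by the
rule JSQ($\ell$): each of its jobs inspects $\ell\ge2$ random queues and joins
the shortest of them.

Write $\hat X^n_i(t)$ for the length of queue $i$ divided by $n^{1/2}$, and
$\bar\xi^n_t$ for the empirical measure of these $n$ numbers. Atar and Wolansky
\cite{AW} showed that if $\bar\xi^n_0\to\xi_0$, then $\bar\xi^n_t\to u(x,t)dx$,
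where
\begin{equation}\label{pde}
\begin{cases}
u_t=-(g(v)u)_x+au_{xx}, & x>0,\ t>0,\\
v(x,t)=\int_x^\iy u(y,t)dy, & x\ge0,\ t>0,\\
au_x(0,t)=g(1)u(0,t), & t>0,\\
u(x,t)dx\to\xi_0(dx) & \text{weakly as } t\downarrow0.
\end{cases}
\end{equation}
Here $g(v)=\hat\la-\hat\mu+b\ell v^{\ell-1}$, and $a=\sig^2/2$ is determined by
$\la$ and the service time variance. They also proved an invariance principle,
in which a single rescaled queue converges to the reflected diffusion
\begin{equation}\label{sde}
X(t)=X(0)+\int_0^tg(v(X(s),s))ds+\sig W(t)+L(t)\ge0,
\qquad \int_0^\iy X\,dL=0.
\end{equation}
In this equation $W$ is a standard Brownian motion (BM), and $L$ is continuous
and nondecreasing, with $L(0)=0$.

Our aim is a short proof of these results (Theorems \ref{th1}--\ref{th4} below).
It starts from the following observation on two configurations
$x,\tilde x\in\R^n$, each ranked from the lowest coordinate up:
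\begin{equation}\label{key}
x_i-\tilde x_i=\max_j(x_j-\tilde x_j)
\quad\text{implies}\quad
\rank(i;x)\ge\rank(i;\tilde x).
\end{equation}
Under JSQ($\ell$), a higher rank means a smaller drift. Hence the largest
difference between two systems driven by the same noise cannot grow. We take
the queues as the first system. For the second we solve \eqref{sde} $n$ times,
with the noise of queue $i$ in place of $\sig W$. These $n$ particles do not
interact, and by the law of large numbers they obey the rank dynamics up to a
vanishing error. So every queue stays close to its particle, and both limit
theorems follow.

\subsection{Motivation and related work}

\

{\it Motivation: The original proof.}
The only earlier proof we know of is that of \cite{AW}; our description and
theorem numbers refer to its arXiv version of April 2024. There, a test function
of each queue length is expanded to second order, and the limit points of
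$\bar\xi^n$ are identified as weak solutions of a viscous conservation law.
Since the queue lengths are not Markov, this calls for the Daley--Miyazawa
martingales and their cross variations, and for estimates of six error terms.
It also needs uniform moment bounds, tightness of $\bar\xi^n$, the limit of the
rank term in the presence of atoms, and uniqueness of weak solutions that have
no spatial regularity. None of these steps occurs here. The comparison is
deterministic, so the lack of a Markov property does not matter, and It\^o's
formula is applied only to diffusions.

{\it Related asymptotic settings.}
Thin load balancing streams were introduced in \cite{BBE}, for a fixed number of
exponential servers. Atar and Ichiba \cite{AI} treated general service times,
still with a fixed number of servers. They proved pathwise uniqueness of the
limit by showing that the rank drift is dissipative in the Euclidean norm. Our
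Lemma \ref{lem:comp} is a maximum norm counterpart of that argument, applied
before the limit is taken. Other joint many-server and heavy traffic limits
appear in \cite{BBL}, which obtains an infinite Atlas model, and in \cite{A},
which couples a Jackson network to Brownian particles.

{\it Rank-based diffusions.}
The closest precedent for our method is the work of Jourdain and Malrieu
\cite{JM}. They couple rank-based Brownian particles on $\R$ to independent
nonlinear diffusions, and use monotonicity of the drift to bound the mean square
distance. Related $L^p$ estimates are in \cite{JR,KS}. Observation \eqref{key}
is an instance of a known principle \cite{CT}: order preserving maps that commute
with the addition of constants are nonexpansive in the supremum norm.

{\it McKean-Vlasov limits.}
Coupling through a shared noise, and testing an empirical measure on two
particles, are classical devices; see \cite{Sz}. The treatment of particles with
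additive noise as continuous functions of their inputs goes back to Tanaka
\cite{Ta} and is developed in \cite{CDFM}. Our construction of $u$ combines a
fixed point in total variation, as in \cite{La}, with heat kernel estimates of
the kind used for Burgers' equation in \cite{BT}.

\subsection{Notation}
Let $[n]=\{1,\ldots,n\}$ and $\R_+=[0,\iy)$. The spaces $C(\R_+,S)$ and
$D(\R_+,S)$ carry the locally uniform and the $J_1$ topology, respectively, and
$D=D(\R_+,\R)$. Recall that $J_1$ convergence to a continuous path is locally
uniform. For $y\in D$, put $\|y\|^*_T=\sup_{t\le T}|y(t)|$ and
$w_T(y,\del)=\sup\{|y(t)-y(s)|:s,t\le T,\ |t-s|\le\del\}$. The set $\calM_1$ of
probability measures on $\R_+$ is given the L\'evy-Prohorov metric $d_{\rm L}$.
We write $\lan f,m\ran$ for the integral of $f$ against a measure or a density
$m$, and $\|\cdot\|_p$ for the norm of $L^p(\R_+)$. The symbol $\To$ means
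convergence in law, and $c$ stands for various constants.

The Skorohod map is defined on $D$ by $\Gamma(y)=(y+z,z)$, where
$z(t)=\sup_{s\le t}y(s)^-$. Both of its components are $2$-Lipschitz for every
$\|\cdot\|^*_T$. When $y(0)\ge0$, Skorohod's lemma \cite[Theorem 6.1]{CY}
characterizes $\Gamma(y)$ as the only pair $(x,z)\in D^2$ such that $x=y+z\ge0$,
$z$ is nondecreasing, $z(0)=0$ and $\int x\,dz=0$.

\subsection{Paper organization}
\S\ref{sec2} contains the model, the results and an outline of the proof.
Three independent tools are prepared in \S\ref{sec3}: the limit equations are
solved in \S\ref{sec31}, the comparison lemma is proved in \S\ref{sec32}, and
the noise of the queues is identified in \S\ref{sec33}. They are combined in
\S\ref{sec4}.

\section{Load balancing in heavy traffic}\label{sec2}

\subsection{The load balancing model}\label{sec21}

\subsubsection{Primitives}
Fix an integer $\ell\ge2$. The $n$-th system, $n\ge\ell$, is built from the
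following mutually independent objects.
\begin{itemize}
\item Poisson processes $E^n_i$, $i\in[n]$, of rate $\la^n$ (the dedicated
streams), and a Poisson process $A^n_0$ of rate $\la^n_0$ (the load balancing
stream).
\item IID service times $Z^n_i(k)>0$, $i\in[n]$, $k\ge1$. The law of
$\mu^nZ^n_i(k)$ does not depend on $n$, and has mean $1$ and variance
$\sig_\ser^2\in(0,\iy)$.
\item IID variables $\theta^n_k$, $k\ge1$, with
$\PP(\theta^n_k=r)=p_{n,r}:=\binom{n-r}{\ell-1}/\binom{n}{\ell}$, $r\in[n]$.
This is the law of the least element of a uniformly chosen $\ell$-subset of $[n]$.
\item The initial condition $(X^n_i(0),Z^n_i(0))_{i\in[n]}$, whose components may
be dependent. Here $X^n_i(0)$ is the number of jobs in queue $i$, and $Z^n_i(0)$
is the residual service time of the first of them. It is zero exactly when the
queue is empty.
\end{itemize}

\subsubsection{Routing and queue lengths}
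For $x\in\R^n$ define
\begin{equation}\label{rank}
\rank(i;x)=\#\{j\le i:x_j\le x_i\}+\#\{j>i:x_j<x_i\},
\qquad R_i(x)=1-\frac{\rank(i;x)}{n}.
\end{equation}
Thus ties are broken by index, and $R_i(x)$ is the fraction of coordinates
ranked above $i$. Job number $k$ of the load balancing stream joins the queue of
rank $\theta^n_k$. Let $N^n_i(t)=\max\{k\ge0:\sum_{j=1}^kZ^n_i(j)\le t\}$. The
queue lengths $X^n=(X^n_i)_{i\in[n]}$, routed arrivals $A^n_i$, departures
$D^n_i$ and busy times $T^n_i$ are determined by
\begin{equation}\label{model}
\begin{split}
X^n_i(t)&=X^n_i(0)+E^n_i(t)+A^n_i(t)-D^n_i(t),\\
A^n_i(t)&=\int_{(0,t]}1_{\{\rank(i;X^n(s-))=\theta^n_{A^n_0(s)}\}}dA^n_0(s),\\
D^n_i(t)&=1_{\{0<Z^n_i(0)\le T^n_i(t)\}}+N^n_i(\tau^n_i(t)),\\
T^n_i(t)&=\int_0^t1_{\{X^n_i(s)>0\}}ds,
\qquad \tau^n_i(t)=(T^n_i(t)-Z^n_i(0))^+.
\end{split}
\end{equation}
These are the queue lengths of \cite{AW}. That paper places a job of size zero in
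each empty queue at time $0-$, so its initial values are
$X^n_i(0-)=X^n_i(0)\vee1$.

\subsubsection{Scaling and initial condition}
We assume that, for some $\la,b>0$ and $\hat\la,\hat\mu\in\R$,
\begin{equation}\label{rates}
n^{-1/2}(\la^n-n\la)\to\hat\la,\qquad
n^{-1/2}(\mu^n-n\la)\to\hat\mu,\qquad
n^{-3/2}\la^n_0\to b.
\end{equation}
Set $\sig^2=2a=\la(1+\sig_\ser^2)$, $\tilde\mu^n=n^{-1/2}\mu^n$, and
\[
\hat X^n_i=n^{-1/2}X^n_i,\qquad
\hat L^n_i(t)=\tilde\mu^n(t-T^n_i(t)),\qquad
\bar\xi^n_t=\frac1n\sum_{i\in[n]}\del_{\hat X^n_i(t)}.
\]
The only assumptions on the initial condition are that, for a deterministic
$\xi_0\in\calM_1$,
\begin{equation}\label{init}
\bar\xi^n_0\to\xi_0\ \text{ in probability},\qquad
\max_{i\in[n]}\PP(\tilde\mu^nZ^n_i(0)>\eps)\to0\ \text{ for all }\eps>0.
\end{equation}

\subsection{Main results}\label{sec22}

A {\it classical solution} of \eqref{pde} is a nonnegative solution
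$u\in C^{2,1}((0,\iy)^2)$ such that $u$ and $u_x$ extend continuously to
$\R_+\times(0,\iy)$, and $\sup_{0<t\le T}\|u(\cdot,t)\|_1<\iy$ for all $T$.

\begin{theorem}\label{th1}
Problem \eqref{pde} has exactly one classical solution $u$. It belongs to
$C^\iy(\R_+\times(0,\iy))$, and $u(\cdot,t)$ is a probability density for all
$t>0$. If $\xi_0$ has a finite mean, then
$\sup_{0<t\le T}\int_0^\iy xu(x,t)dx<\iy$ for all $T$.
\end{theorem}

In the next three statements, $u$ and $v$ refer to this solution, and
$\xi_t(dx)=u(x,t)dx$ for $t>0$. The first is the hydrodynamic limit.

\begin{theorem}\label{th2}
The path $\xi=(\xi_t)_{t\ge0}$ lies in $C(\R_+,\calM_1)$, and
$\sup_{t\le T}d_{\rm L}(\bar\xi^n_t,\xi_t)\to0$ in probability for all $T$.
In particular, $\bar\xi^n\to\xi$ in probability in $D(\R_+,\calM_1)$.
\end{theorem}

The other two are the invariance principle and propagation of chaos.

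\begin{theorem}\label{th3}
Suppose that $(\hat X^n_i(0))_{i\in[k]}\To(X_i(0))_{i\in[k]}$ for some $k\in\N$.
Let $(W_i)_{i\in[k]}$ be a standard $k$-dimensional BM independent of
$(X_i(0))_{i\in[k]}$. Then \eqref{sde}, with data $(X_i(0),W_i)$, has a pathwise
unique strong solution $(X_i,L_i)$, and
\[
(\hat X^n_i,\hat L^n_i)_{i\in[k]}\To(X_i,L_i)_{i\in[k]}
\quad\text{in }(D(\R_+,\R_+)\times C(\R_+,\R_+))^k.
\]
\end{theorem}

\begin{theorem}\label{th4}
Suppose that $(X^n_i(0)\vee1)_{i\in[n]}$ is exchangeable for every $n$. Then the
convergence in Theorem \ref{th3} holds for every $k$, and the limits $(X_i,L_i)$
are IID solutions of \eqref{sde} with initial law $\xi_0$. Moreover,
$v(x,t)=\PP(X_1(t)>x)$.
\end{theorem}

\subsection{Discussion}\label{sec23}

These statements contain Theorems 2.2, 2.6, 2.8 and 2.9 of \cite{AW}. That paper
assumes in addition that $\hat X^n_i(0)$ and $\tilde\mu^nZ^n_i(0)$ have uniformly
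bounded second moments, which forces $\xi_0$ to have a finite mean. It states
uniqueness for \eqref{pde} among solutions whose first moment is bounded on each
$(0,T]$. Such a solution is classical in our sense. Indeed, its mass is bounded
near $t=0$ by the initial condition, and on $[t_0,T]$, $t_0>0$, by continuity and
the moment bound.

We do not revisit the other results of \cite{AW}, which concern weak solutions
for a general flux, the stationary solution and the empirical variance. No
result of \cite{AW} is used. Besides textbook facts on weak convergence and
stochastic calculus, we rely on the functional central limit theorem for renewal
processes and on the solvability of the linear heat equation in a rectangle.
Both are stated where they are needed.

\subsection{Outline of the proof}\label{sec24}

Define the {\it input} of queue $i$ to be what remains after the rank drift and
the idleness are removed:
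\[
Y^n_i(t)=\hat X^n_i(t)-\int_0^tg(R_i(\hat X^n(s)))ds-\hat L^n_i(t).
\]
Since $d\hat L^n_i=\tilde\mu^n1_{\{\hat X^n_i=0\}}dt$, Skorohod's lemma gives
\begin{equation}\label{queue}
(\hat X^n_i,\hat L^n_i)=\Gamma\Big(Y^n_i+\int_0^\cdot g(R_i(\hat X^n(s)))ds\Big).
\end{equation}
We compare the queues with the particles defined by
\begin{equation}\label{particle}
(\tilde X^n_i,\tilde L^n_i)
=\Gamma\Big(Y^n_i+\int_0^\cdot g(v(\tilde X^n_i(s),s))ds\Big).
\end{equation}
Each $\tilde X^n_i$ is a continuous function of $Y^n_i$ (Lemma \ref{lem:map}),
and the processes $Y^n_i-Y^n_i(0)$ are asymptotically independent BMs (Lemma
\ref{lem:input}). Hence the empirical measure of the particles converges to
$\xi$. As $\xi_t$ has no atoms, $v(\tilde X^n_i(t),t)$ is then close to
$R_i(\tilde X^n(t))$ for all $i$ at once (Lemma \ref{lem:lln}). Thus the particles
almost solve \eqref{queue}, and the comparison lemma (Lemma \ref{lem:comp}) yields
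\begin{equation}\label{close}
\max_{i\in[n]}\|\hat X^n_i-\tilde X^n_i\|^*_T\to0
\quad\text{in probability, for all }T.
\end{equation}

\section{Preliminaries}\label{sec3}

\subsection{The limit equations}\label{sec31}

Let $\kap=\max_{[0,1]}(|g|+|g'|)$. Let $\calU$ be the set of Borel functions $u$
on $\R_+\times(0,\iy)$ such that every $u(\cdot,t)$ is a probability density. Two
functions are identified if, for every $t$, they agree for a.e.\ $x$. For
$u\in\calU$ put $\beta_u(x,t)=g(\int_x^\iy u(y,t)dy)$. Then
\begin{equation}\label{beta}
|\beta_u|\le\kap,\qquad
\|\beta_u(\cdot,t)-\beta_{\tilde u}(\cdot,t)\|_\iy
\le\kap\|u(\cdot,t)-\tilde u(\cdot,t)\|_1.
\end{equation}
The transition density of $\sig W$ reflected at zero is
\[
q_t(x,y)=(4\pi at)^{-1/2}\big(e^{-(x-y)^2/(4at)}+e^{-(x+y)^2/(4at)}\big).
\]
Given $t>0$ and $\phi\in C^\iy_c(0,\iy)$, the function
\begin{equation}\label{psi}
\psi(x,s)=\int_0^\iy q_{t-s}(x,y)\phi(y)dy,\quad s<t,\qquad\psi(\cdot,t)=\phi,
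\end{equation}
is smooth and bounded on $\R_+\times[0,t]$, with bounded derivatives. It satisfies
$\psi_s+a\psi_{xx}=0$ and $\psi_x(0,s)=0$. We first solve the Duhamel form of
\eqref{pde},
\begin{equation}\label{mild}
u=u^0+K(\beta_uu),
\end{equation}
where
\[
u^0(y,t)=\int_{\R_+}q_t(x,y)\xi_0(dx),\qquad
Kh(y,t)=\int_0^t\!\int_0^\iy\partial_xq_{t-s}(x,y)h(x,s)\,dx\,ds.
\]

\begin{lemma}\label{lem:mild}
Equation \eqref{mild} has exactly one solution $u\in\calU$, and
$\|u(\cdot,t)\|_\iy\le ce^{ct}t^{-1/2}$. With $v(x,t)=\int_x^\iy u(y,t)dy$,
equation \eqref{sde} has a weak solution such that $X(0)$ has law $\xi_0$ and
$X(t)$ has density $u(\cdot,t)$ for all $t>0$.
\end{lemma}

\begin{proof}
For $\gamma>0$ and $p\in\{1,\iy\}$ let
$|h|_p=\sup_{t>0}t^{1/2}e^{-\gamma t}\|h(\cdot,t)\|_p$. Under $|\cdot|_1$, the set
$\calU$ is a bounded, complete metric space. The integral of
$|\partial_xq_t(x,y)|$ in either variable is at most $ct^{-1/2}$. Therefore
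\[
|Kh|_p\le c|h|_p\,\sup_{t>0}\,t^{1/2}\int_0^t
\frac{e^{-\gamma(t-s)}}{(t-s)^{1/2}s^{1/2}}\,ds\le c\gamma^{-1/2}|h|_p,
\]
as one sees by splitting the integral at $t/2$. Fix $\gamma$ so large that
$|Kh|_p\le|h|_p/(4\kap)$ for both values of $p$.

Given $u\in\calU$, consider \eqref{sde} with the bounded drift $\beta_u$ and
initial law $\xi_0$. By Girsanov's theorem it has a weak solution $X$, unique in
law, and $X(t)$ has a density $w(\cdot,t)$ for $t>0$. This defines a map
$u\mapsto w$ of $\calU$ into itself. Apply It\^o's formula to $\psi(X(s),s)$, with
$\psi$ from \eqref{psi}. The $dL$ term vanishes, and we get
\begin{equation}\label{ito}
\lan\phi,w(\cdot,t)\ran=\lan\psi(\cdot,0),\xi_0\ran
+\int_0^t\lan\psi_x(\cdot,s),(\beta_uw)(\cdot,s)\ran ds.
\end{equation}
By Fubini's theorem, this says that $w=u^0+K(\beta_uw)$.

If $(u,w)$ and $(\tilde u,\tilde w)$ are any two pairs in $\calU^2$ that satisfy
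the last equation, then
$w-\tilde w=K(\beta_u(w-\tilde w))+K((\beta_u-\beta_{\tilde u})\tilde w)$. By
\eqref{beta},
\[
|w-\tilde w|_1\le\tfrac14|w-\tilde w|_1+\tfrac14|u-\tilde u|_1,
\qquad\text{that is,}\qquad |w-\tilde w|_1\le\tfrac13|u-\tilde u|_1.
\]
So the map has a fixed point $u$, which provides the required weak solution.
The same inequality, with $w=u$ and $\tilde w=\tilde u$, shows that \eqref{mild}
has no other solution in $\calU$.

Finally, $|u^0|_\iy<\iy$ because $q_t\le ct^{-1/2}$. The iterates
$u^{j+1}=u^0+K(\beta_uu^j)$ satisfy $|u^j-u|_1\to0$ and
$|u^j|_\iy\le\frac43|u^0|_\iy$. Hence $|u|_\iy<\iy$.
\end{proof}

From now on $u$ and $v$ are the functions of Lemma \ref{lem:mild}, unless stated
otherwise.

\begin{lemma}\label{lem:map}
For every $y\in D$ the equation
$(x,z)=\Gamma(y+\int_0^\cdot g(v(x(s),s))ds)$ has a unique solution
$(x,z)=:\Psi(y)$. The map $\Psi:D\to D^2$ is measurable, nonanticipating, and
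continuous at every continuous path.
\end{lemma}

\begin{proof}
The map $\Gamma$ is Lipschitz. By Lemma \ref{lem:mild}, $g(v(\cdot,s))$ is
Lipschitz with constant $ce^{cs}s^{-1/2}$, which is integrable on $[0,T]$. Picard
iteration therefore converges to a solution, which is a measurable,
nonanticipating function of $y$. Gronwall's lemma shows that it is unique and
Lipschitz in $y$ for every $\|\cdot\|^*_T$.
\end{proof}

In particular, \eqref{sde} has the pathwise unique strong solution
$(X,L)=\Psi(X(0)+\sig W)$.

To pass from \eqref{mild} to \eqref{pde} we use the following classical fact.
Let $G=[0,x_0]\times[t_0,t_1]$. For noninteger $r>0$, let $H^r$ denote the
parabolic H\"older class $H^{r,r/2}$ of \cite{LSU}. Let $f$ be a bounded Borel
function on $G$ that vanishes for $t$ near $t_0$. Then the problem
\begin{equation}\label{heat}
w_t-aw_{xx}=f,\qquad w=0\ \text{ on }\{x=0\}\cup\{x=x_0\}\cup\{t=t_0\},
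\end{equation}
has a distributional solution in $H^{3/2}(G)$
\cite[Theorem IV.9.1 and Lemma II.3.3]{LSU}. If $f\in H^r(G)$, it has a solution
in $H^{r+2}(G)$ \cite[Theorem IV.5.2]{LSU}. By the maximum principle, there is at
most one continuous distributional solution.

\begin{lemma}\label{lem:pde}
i. The function $u$ has a version in $C^\iy(\R_+\times(0,\iy))$, and this version
is a classical solution of \eqref{pde}.

\noindent
ii. Every classical solution of \eqref{pde} lies in $\calU$ and solves
\eqref{mild}.
\end{lemma}

\begin{proof}
i. Let $X$ be as in Lemma \ref{lem:mild}. Its paths are continuous and $X(t)$ has
no atoms for $t>0$. So $v(x,t)=\PP(X(t)>x)$ is continuous on $\R_+\times(0,\iy)$,
and $v(0,t)=1$. Also, $v_x=-u$ is locally bounded there. For
$\phi\in C^\iy_c(0,\iy)$ we have $\lan\phi,v(\cdot,t)\ran=\E\int_0^{X(t)}\phi(y)dy$.
By It\^o's formula, this has derivative $\lan g(v)\phi+a\phi',u\ran$ in $t$. Thus,
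in the sense of distributions,
\begin{equation}\label{veq}
v_t=g(v)u-au_x=-g(v)v_x+av_{xx}.
\end{equation}
Let $\zeta$ be smooth, with compact support in $\R_+\times(0,\iy)$; the support may
meet $\{x=0\}$. Then $w=\zeta(v-1)$ is a continuous solution of \eqref{heat} in a
suitable rectangle, with
\[
f=(\zeta_t-a\zeta_{xx})(v-1)-(2a\zeta_x+\zeta g(v))v_x.
\]
Since $f$ is bounded and $\zeta$ is arbitrary, $v$ is locally in $H^{3/2}$. If $v$
is locally in $H^{r+1}$, then $f\in H^r$, so $v$ is locally in $H^{r+2}$. By
induction, $v\in C^\iy(\R_+\times(0,\iy))$. Differentiating \eqref{veq} in $x$ now
gives the first line of \eqref{pde}. Evaluating it at $x=0$, where $v_t=0$, gives
the third. The last line holds because $X(t)\to X(0)$ as $t\downarrow0$.

ii. In this part let $u$ be any classical solution, with $v$ as in \eqref{pde},
and let $m(t)=v(0,t)$ be its mass. For $0<r<t$, integration by parts and the
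boundary condition give
\begin{align*}
\lan\psi,u\ran\Big|_r^t
&=\int_r^t\lan\psi_s+a\psi_{xx}+g(v)\psi_x,u\ran ds\\
&\quad+\int_r^t\big[a\psi_x(0,s)+(g(m(s))-g(1))\psi(0,s)\big]u(0,s)ds
\end{align*}
for smooth $\psi$ vanishing for large $x$. Since $m$ is bounded on $(0,t]$, a
cutoff extends this to bounded smooth $\psi$ with bounded derivatives. We make
three choices of $\psi$, and each time let $r\downarrow0$. The choice
$\psi=1-e^{-x}$ shows that $\int_0^tu(0,s)ds<\iy$. The choice $\psi=1$ then gives
\[
m(t)-1=\int_0^t(g(m(s))-g(1))u(0,s)ds,
\]
so $m\equiv1$ by Gronwall's lemma, and $u\in\calU$. Lastly, the choice \eqref{psi}
gives \eqref{ito} with $w=u$, which is \eqref{mild}.
\end{proof}

\subsection{Comparison in the maximum norm}\label{sec32}

The next lemma is the main step of the proof. Call $y\in D$ {\it piecewise
Lipschitz} if it is the sum of a Lipschitz function and a step function with
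finitely many jumps in each bounded interval.

\begin{lemma}\label{lem:comp}
For $i\in[n]$, let $y_i$ be piecewise Lipschitz with $y_i(0)\ge0$, let $h_i$ be
bounded and measurable, and suppose that
\[
(x_i,z_i)=\Gamma\Big(y_i+\int_0^\cdot g(R_i(x(s)))ds\Big),\qquad
(\tilde x_i,\tilde z_i)=\Gamma\Big(y_i+\int_0^\cdot h_i(s)ds\Big).
\]
Then, for all $t$,
\[
\max_{i\in[n]}|x_i(t)-\tilde x_i(t)|
\le\int_0^t\max_{i\in[n]}|g(R_i(\tilde x(s)))-h_i(s)|\,ds.
\]
\end{lemma}

\begin{proof}
We first check \eqref{key}. If $i$ maximizes $x_j-\tilde x_j$, then
$x_j-x_i\le\tilde x_j-\tilde x_i$ for all $j$. So every $j$ that is counted in
\eqref{rank} for $\tilde x$ is also counted for $x$. Since $g$ is increasing on
$[0,1]$, it follows that $g(R_i(x))\le g(R_i(\tilde x))$ for such $i$.

Let $\rho=\max_i|x_i-\tilde x_i|$, so that $\rho(0)=0$. By the definition of
$\Gamma$, $x_i(t)=(x_i(t-)+y_i(t)-y_i(t-))^+$, and likewise for $\tilde x_i$. Hence
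$\rho$ has no upward jumps. Between consecutive jumps of $(y_i)_{i\in[n]}$, the
functions $x_i,\tilde x_i,z_i,\tilde z_i$ and $\rho$ are Lipschitz. It thus suffices
to bound $\rho'(t)$ by the integrand at those $t$ where they are all differentiable
and
\[
(x_i-\tilde x_i)'=g(R_i(x))-h_i+z_i'-\tilde z_i',\qquad i\in[n].
\]
If $\rho(t)=0$, then $t$ is a minimum point and $\rho'(t)=0$. Otherwise
$\rho(t)=\pm(x_i(t)-\tilde x_i(t))>0$ for some $i$ and some sign. As
$\rho\ge\pm(x_i-\tilde x_i)$ at all times, the two sides have the same derivative
at $t$. If the sign is $+$, then $x_i(t)>0$, so $z_i'(t)=0$, and by the first
paragraph
\[
\rho'\le g(R_i(x))-h_i\le g(R_i(\tilde x))-h_i.
\]
If the sign is $-$, then $\tilde x_i(t)>0$, so $\tilde z_i'(t)=0$. The first
paragraph, with $x$ and $\tilde x$ interchanged, gives
\[
\rho'\le h_i-g(R_i(x))\le h_i-g(R_i(\tilde x)).\qedhere
\]
\end{proof}

\subsection{Convergence of the inputs}\label{sec33}

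The estimates in this subsection are the usual ones for a single queue in heavy
traffic; similar ones appear in \cite[\S3.3]{AW}.

\begin{lemma}\label{lem:input}
Fix $k$. For each $n$, let $(J_1,\ldots,J_k)$ be a random element of $[n]^k$,
independent of the $n$-th system, whose entries are distinct with probability
tending to $1$. If $(\hat X^n_{J_j}(0))_{j\in[k]}\To(X_j(0))_{j\in[k]}$, then
\[
(Y^n_{J_j})_{j\in[k]}\To(X_j(0)+\sig W_j)_{j\in[k]}\quad\text{in }D^k,
\]
where $(W_j)$ is a standard $k$-dimensional BM independent of $(X_j(0))$.
\end{lemma}

\begin{proof}
Let $\hat E^n_i(t)=n^{-1/2}(E^n_i(t)-\la^nt)$ and
$\hat N^n_i(t)=n^{-1/2}(N^n_i(t)-\mu^nt)$. If a renewal process $N$ has positive
interarrival times with mean $1$ and variance $\sig_0^2\in(0,\iy)$, then
$(r^{-1/2}(N(rt)-rt))_{t\ge0}\To\sig_0W$ as $r\to\iy$ \cite[Theorem 14.6]{Bil}.
Hence $\hat E^n_1\To\la^{1/2}W$ and $\hat N^n_1\To\la^{1/2}\sig_\ser W$. The
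processes $B^n_i=\hat E^n_i-\hat N^n_i$, $i\in[n]$, are IID and independent of the
initial condition, and $B^n_1\To\sig W$. Conditioning on the indices, we see that
the lemma holds with $\hat X^n_i(0)+B^n_i$ in place of $Y^n_i$.

Call an array of processes $V^n_i$ {\it negligible} if
$\max_i\PP(\|V^n_i\|^*_T>\eps)\to0$ for all $T,\eps>0$. In that case
$\|V^n_{J_j}\|^*_T\to0$ in probability. So it remains to prove that
$Y^n_i-\hat X^n_i(0)-B^n_i$ is negligible. Put $\hat A^n_i=n^{-1/2}A^n_i$ and
$\hat b^n=n^{-1/2}(\la^n-\mu^n)$. By \eqref{model},
\begin{equation}\label{bal}
\hat X^n_i(t)=\hat X^n_i(0)+\hat E^n_i(t)-\hat N^n_i(\tau^n_i(t))
+\hat b^nt+\hat A^n_i(t)+e^n_i(t)+\hat L^n_i(t),
\end{equation}
where
$e^n_i(t)=\tilde\mu^n(T^n_i(t)\wedge Z^n_i(0))-n^{-1/2}1_{\{0<Z^n_i(0)\le T^n_i(t)\}}$.
Thus $Y^n_i(t)-\hat X^n_i(0)-B^n_i(t)$ equals
\[
e^n_i(t)+\big[\hat N^n_i(t)-\hat N^n_i(\tau^n_i(t))\big]
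+\Big[\hat b^nt+\hat A^n_i(t)-\int_0^tg(R_i(\hat X^n(s)))ds\Big].
\]
The term $e^n_i$ is negligible by \eqref{init}. We treat the two brackets in turn.

\smallskip\noindent{\it Step 1. The time change.}
Apply Skorohod's lemma to \eqref{bal}. Since $\hat X^n_i(0)$ and $\hat A^n_i$ are
nonnegative and $\tau^n_i(t)\le t$,
\[
\hat L^n_i(T)\le\|\hat E^n_i\|^*_T+\|\hat N^n_i\|^*_T+|\hat b^n|T+\|e^n_i\|^*_T.
\]
The first two terms are tight, with laws that do not depend on $i$, and $\hat b^n$
is bounded. Also $\tilde\mu^n\to\iy$ and
$0\le t-\tau^n_i(t)\le\hat L^n_i(t)/\tilde\mu^n+Z^n_i(0)$. So $t-\tau^n_i(t)$ is
negligible. Now
\[
\PP(\|\hat N^n_i-\hat N^n_i\circ\tau^n_i\|^*_T>\eps)
\le\PP\Big(\sup_{t\le T}(t-\tau^n_i(t))>\del\Big)+\PP(w_T(\hat N^n_1,\del)>\eps).
\]
Let $n\to\iy$ and then $\del\to0$. Since $\hat N^n_1$ has a continuous limit, the
first bracket is negligible.

\smallskip\noindent{\it Step 2. The routed arrivals.}
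The identity $np_{n,r}=\ell\prod_{j=0}^{\ell-2}\frac{n-r-j}{n-1-j}$ implies
\begin{equation}\label{pnr}
\max_{r\in[n]}\big|np_{n,r}-\ell(1-r/n)^{\ell-1}\big|\to0.
\end{equation}
By this and \eqref{rates}, the second bracket differs by a negligible term from
\[
M^n_i(t)=n^{-1/2}\Big(A^n_i(t)-\la^n_0\int_0^tp_{n,\rank(i;X^n(s))}ds\Big).
\]
The processes $\Pi_r(t)=\#\{1\le j\le A^n_0(t):\theta^n_j=r\}$, $r\in[n]$, are
independent Poisson processes of rates $\la^n_0p_{n,r}$. They are independent of
the $\sig$-field $\calF_0$ generated by the initial condition, all service times
and the entire paths of the $E^n_i$. Let $\calF_t$ be generated by $\calF_0$ and
$(\Pi_r(s):s\le t,\ r\in[n])$. Then $X^n$ is adapted, and
\[
M^n_i(t)=n^{-1/2}\sum_{r\in[n]}\int_{(0,t]}1_{\{\rank(i;X^n(s-))=r\}}
\big(d\Pi_r(s)-\la^n_0p_{n,r}ds\big)
\]
is a martingale with
$\E[M^n_i(T)^2]\le n^{-1}\la^n_0T\max_rp_{n,r}\le cTn^{-1/2}$. It is negligible by
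Doob's inequality.
\end{proof}

\section{Proof}\label{sec4}

\subsection{Empirical measure and interaction term}\label{sec41}

Let $Q$ be the law of the solution $X$ of \eqref{sde} with initial law $\xi_0$. By
Lemmas \ref{lem:mild} and \ref{lem:map}, its marginal at time $t>0$ is
$\xi_t(dx)=u(x,t)dx$. For each $n$, let $I_1,I_2,\ldots$ be IID, uniform on $[n]$
and independent of the system. Any $k$ of them are distinct with probability
tending to $1$. For bounded continuous $f_1,\ldots,f_k$, \eqref{init} gives
$\E\prod_jf_j(\hat X^n_{I_j}(0))=\E\prod_j\lan f_j,\bar\xi^n_0\ran
\to\prod_j\lan f_j,\xi_0\ran$. That is,
\begin{equation}\label{sample}
(\hat X^n_{I_j}(0))_{j\in[k]}\To\xi_0^{\otimes k}.
\end{equation}
For $x\in D(\R_+,\R_+)^n$, we measure the difference between the drifts in
\eqref{queue} and \eqref{particle} by
\[
\calE_T(x)=\int_0^T\max_{i\in[n]}\big|g(R_i(x(t)))-g(v(x_i(t),t))\big|\,dt.
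\]

\begin{lemma}\label{lem:lln}
Let $V^n$ be random elements of $D(\R_+,\R_+)^n$, independent of $(I_1,I_2)$, such
that $(V^n_{I_1},V^n_{I_2})\To Q\otimes Q$. Let
$\eta^n_t=n^{-1}\sum_i\del_{V^n_i(t)}$. Then, for all $T$,
\[
\sup_{t\le T}d_{\rm L}(\eta^n_t,\xi_t)\to0
\quad\text{and}\quad\calE_T(V^n)\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $Q^n=n^{-1}\sum_i\del_{V^n_i}$. If $F$ is a bounded continuous function on path
space and $\lan F,Q\ran=0$, then
\[
\E[\lan F,Q^n\ran^2]=\E[F(V^n_{I_1})F(V^n_{I_2})]\to0.
\]
Hence $Q^n\to Q$ weakly, in probability. By passing to a.s.\ convergent
subsequences, it suffices to prove the two limits at an outcome for which
$Q^n\to Q$.

Fix such an outcome. Skorohod's representation provides, on an auxiliary space,
paths with laws $Q^n$ that converge a.s.\ to a path with law $Q$. The limit is
continuous, so the convergence is uniform on $[0,T]$. The time marginals of $Q^n$
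are the $\eta^n_t$, and the first limit follows. Next, \eqref{rank} shows that
$\eta^n_t(V^n_i(t),\iy)\le R_i(V^n(t))\le\eta^n_t[V^n_i(t),\iy)$. For $t>0$ the
measure $\xi_t$ has no atoms, and so
\[
\max_{i\in[n]}|R_i(V^n(t))-v(V^n_i(t),t)|
\le\sup_{x\in\R}|\eta^n_t(x,\iy)-\xi_t(x,\iy)|\to0,
\]
because distribution functions converge uniformly when the limit distribution
function is continuous. Since $g$ is Lipschitz on $[0,1]$, the second limit
follows by bounded convergence.
\end{proof}

\subsection{Proof of main results}\label{sec42}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemmas \ref{lem:mild} and \ref{lem:pde} give everything but the last assertion.
That one follows by taking expectations in
$\|X\|^*_T\le2(X(0)+\kap T+\sig\|W\|^*_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The path $\xi$ is continuous because $Q$ is carried by continuous paths. Let
$(\tilde X^n_i,\tilde L^n_i)=\Psi(Y^n_i)$, the solution of \eqref{particle}. By
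\eqref{sample}, Lemma \ref{lem:input} and the continuous mapping theorem,
$(\tilde X^n_{I_1},\tilde X^n_{I_2})\To Q\otimes Q$. Lemma \ref{lem:lln} gives
$\calE_T(\tilde X^n)\to0$ in probability.

Each $Y^n_i$ is piecewise Lipschitz, since $\hat X^n_i$ is a step function and
$\hat L^n_i$ is Lipschitz. So Lemma \ref{lem:comp} applies to \eqref{queue} and
\eqref{particle}, and gives
\[
\max_{i\in[n]}\|\hat X^n_i-\tilde X^n_i\|^*_T\le\calE_T(\tilde X^n).
\]
This proves \eqref{close}. Consequently
$(\hat X^n_{I_1},\hat X^n_{I_2})\To Q\otimes Q$ as well, and the theorem follows from
Lemma \ref{lem:lln} with $V^n=\hat X^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{lem:map}, the unique solution of \eqref{sde} is
$(X_i,L_i)=\Psi(X_i(0)+\sig W_i)$. Equation \eqref{queue} can be written as
\[
(\hat X^n_i,\hat L^n_i)=\Psi(Y^n_i+r^n_i),\qquad
r^n_i(t)=\int_0^t\big[g(R_i(\hat X^n(s)))-g(v(\hat X^n_i(s),s))\big]ds.
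\]
The last application of Lemma \ref{lem:lln} also shows that
$\|r^n_i\|^*_T\le\calE_T(\hat X^n)\to0$ in probability. Lemma \ref{lem:input}, with
$J_j=j$, and the continuous mapping theorem now give the convergence in $D^{2k}$.
Since $\hat L^n_i$ and $L_i$ are continuous, it holds in the stated space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Given that $I_1,\ldots,I_k$ are distinct, $(X^n_{I_j}(0)\vee1)_{j\in[k]}$ has the
same law as $(X^n_j(0)\vee1)_{j\in[k]}$. Hence \eqref{sample} implies
$(\hat X^n_j(0))_{j\in[k]}\To\xi_0^{\otimes k}$, and Theorem \ref{th3} applies with
IID initial values. The formula for $v$ holds because $X_1$ has law $Q$.
\end{proof}

\begin{remark}[Sampling with replacement]
The proof uses the probabilities $p_{n,r}$ only through \eqref{pnr}. If the $\ell$
queues are sampled with replacement, then
$p_{n,r}=(1-\frac{r-1}{n})^\ell-(1-\frac rn)^\ell$, and \eqref{pnr} follows from the
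mean value theorem. So the theorems also hold for this variant, as they do in
\cite{AW}.
\end{remark}

\end{document}
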